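\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\EP}{\mathbf E^{\mathbf P}}
\newcommand{\EQ}{\mathbf E^{\mathbf Q}}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\cG}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\title{The invariant martingale is the largest growth-optimal e-process,\\ with or without amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

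\begin{document}
\maketitle

\begin{abstract}
P\'erez-Ortiz, Lardy, de Heide and Gr\"unwald showed that, for testing between two models generated by an amenable group, the likelihood ratio $T_n$ of the maximal invariant has the best worst-case growth rate at each fixed sample size. We prove a pathwise optimality property of the whole process $(T_n)$, and we do so without amenability. Consider smooth, identifiable i.i.d.\ models under a connected Lie group, and an e-process in any filtration that contains the invariant one. If its worst-case growth is within $O(1/N)$ of optimal for infinitely many $N$, then it is almost surely at most $T_n$ at every time $n$. The process $(T_n)$ is itself within $O(1/N)$ of optimal. The result needs a nondegeneracy condition on the two maximum likelihood estimators. For groups of polynomial growth this condition is automatic, and $O(1/N)$ can be replaced by $o(1)$, which is best possible. We verify the hypotheses for the t-test, linear regression, the lower triangular group, and a Gaussian model under the nonamenable group $\GL^+(d)$.
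\end{abstract}

\section{Introduction}

We study the optimality of invariant anytime-valid tests. A group $G$ acts on the observation space, the data $X_1,X_2,\dots$ are i.i.d., and the hypotheses are two orbits of distributions,
\begin{equation}\label{eq:problem}
\mathcal H_0: X_i\sim\bP_g,\ g\in G\qquad\text{vs.}\qquad \mathcal H_1: X_i\sim\bQ_g,\ g\in G.
\end{equation}
The standard example is the t-test, in which $G$ is the group of rescalings and each hypothesis fixes the effect size $\mu/\sigma$. A maximal invariant $M_n$ of the first $n$ observations has a single distribution under each hypothesis. Its likelihood ratio $T_n$ is a martingale under the null, in the filtration generated by the invariants.

P\'erez-Ortiz, Lardy, de Heide and Gr\"unwald (2024; PLHG below) proved that if $G$ is amenable, then $T_n$ is growth-rate optimal in the worst case (GROW): it maximizes $\inf_g\EQ_g[\ln E]$ over all e-statistics $E$ based on $n$ observations. They asked whether amenability can be weakened. Their theorem concerns one sample size at a time, and one summary of performance. It leaves room for another process that has the same worst-case growth and is larger on some data sets, or rejects earlier.

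We show that in regular models there is no such process. Suppose that an e-process $(E_n)$ comes within $O(1/N)$ of the GROW value along some sequence of sample sizes $N$, however sparse. Our main result, Theorem~\ref{thm:main}, concludes that
\[
E_n\le T_n\quad\text{almost surely, at every time } n.
\]
Thus $(T_n)$ is best in this class by every criterion that prefers more evidence to less, including power and time to rejection at any level. The group need not be amenable. Instead we require that the maximum likelihood estimators of $g$ under the two hypotheses differ in enough directions. No such requirement is needed when $G$ has polynomial growth.

The proof uses optional stopping in an essential way. At a single sample size, a GROW e-statistic need not even be unique (Example~\ref{ex:fixed}). An e-process, however, has to remain valid under stopping rules that remember its past values. We show that remembering an event that is not invariant costs more than order $1/N$ in growth at time $N$, while giving up invariance can gain at most order $1/N$.

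Section~\ref{sec:prep} fixes the setting and reviews earlier work. Section~\ref{sec:main} states the results, and Section~\ref{sec:gauss} applies them to Gaussian models. Section~\ref{sec:disc} discusses what remains open. The proofs are in Section~\ref{sec:proofs}, except for one Laplace approximation, which is in the appendix.

\section{Preparation for the Main Results}\label{sec:prep}

\subsection{Notation}
Throughout, $G$ is a connected Lie group with identity $1$, Lie algebra $\fg$ and right Haar measure $\rho$. We fix a left-invariant Riemannian distance and write $|g|$ for the distance from $1$ to $g$. Then $|gh|\le|g|+|h|$ and $|g^{-1}|=|g|$, and the Haar measure of balls grows at most exponentially in the radius. The group has \emph{polynomial growth} if this measure is bounded by a polynomial. Compact, abelian and nilpotent groups have polynomial growth, as do the groups of Euclidean motions. We let $\log:G\to\fg$ be the inverse of $\exp$ on a small neighbourhood of $1$, and zero elsewhere.

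We write $X^n=(X_1,\dots,X_n)$. Expectations under i.i.d.\ sampling from $\bP_g$ and $\bQ_g$ are $\EP_g$ and $\EQ_g$. For a prior $\Pi$ on $G$, the corresponding mixtures of the laws of $X^N$ are $\Pi\bP^N$ and $\Pi\bQ^N$. The letter $C$ denotes constants that may change from line to line.

\subsection{Group invariance}
The group acts continuously on a Polish space $\mathcal X$, and coordinatewise on $\mathcal X^n$. The distributions $\bP_g$ and $\bQ_g$ are the images of $\bP_1$ and $\bQ_1$ under $g$, and they have densities $p_g$ and $q_g$.

\begin{assumption}\label{ass:group}
All $\bP_g$ and $\bQ_g$ have the same null sets, and $\KL(\bQ_1,\bP_1)<\infty$. There is an $n_0$ such that for each $n\ge n_0$, after removal of an invariant null set, the sample can be written bimeasurably as $X^n=(H_n,M_n)\in G\times\mathcal M_n$, with $\mathcal M_n$ standard Borel and $g(h,m)=(gh,m)$.
\end{assumption}

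Such a decomposition exists for free and proper actions on locally compact spaces (Bondar, 1976), which is the setting of PLHG. The statistic $M_n$ is a maximal invariant, and $\mathcal I_n=\sigma(M_n)$ is the \emph{invariant filtration}. We put
\[
T_n=\frac{\mathrm d\bQ^{M_n}}{\mathrm d\bP^{M_n}}(M_n),\qquad
\kappa_n=\KL(\bQ^{M_n},\bP^{M_n})=\EQ_g[\ln T_n]<\infty .
\]
Let $p_m$ and $q_m$ be the conditional laws of $H_n$ given $M_n=m$ under $\bP_1$ and $\bQ_1$. They are equivalent to Haar measure. Translation is continuous in $L^1$, so $\EP_g[f]$ and $\EQ_g[f]$ are continuous in $g$ for bounded $f(X^n)$, and lower semicontinuous for nonnegative $f(X^n)$. All processes below are indexed by $n\ge n_0$.

\subsection{E-processes and their deficit}
An \emph{e-statistic} is a statistic $E\ge0$ with $\EP_g[E]\le1$ for all $g$. Let $\cG=(\cG_n)$ be any filtration with
\[
\mathcal I_n\subseteq\cG_n\subseteq\sigma(X^n).
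\]
An \emph{e-process in $\cG$} is an adapted nonnegative process $(E_n)$ such that $E_\tau$ is an e-statistic for each bounded $\cG$-stopping time $\tau$. When we say \emph{e-process}, we mean an e-process in some filtration of this kind. So we ask for validity under stopping rules that look at the invariants and at the process itself. The class contains $(T_n)$, the corresponding martingales for subgroups that are transitive on both hypotheses, and every e-process in the full data filtration.

The \emph{deficit} of an e-process at time $N$ is
\[
\eta_N=\kappa_N-\inf_{g\in G}\EQ_g[\ln E_N].
\]
It is zero for $(T_n)$. If $E_N$ is GROW, then $\eta_N\le0$.

\subsection{Previous and related work}
The GROW criterion is due to Gr\"unwald, de Heide and Koolen (2024). The main theorem of PLHG states that, for amenable $G$ and under a moment condition on the log-likelihood ratios,
\begin{equation}\label{eq:plhg}
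\inf_{\Pi_0,\Pi_1}\KL(\Pi_1\bQ^N,\Pi_0\bP^N)=\kappa_N .
\end{equation}
It follows that every e-statistic has a nonnegative deficit. Larsson, Ramdas and Ruf (2025) and Ram et al.\ (2026) have since extended the underlying duality to very general hypotheses. These results also concern a fixed sample. Lindon (2026) treats the multivariate linear model under the general linear group, and obtains optimality within the class of invariant e-statistics.

For processes, Ramdas et al.\ (2020) study admissibility, which asks whether another e-process can be at least as large on all paths. Our competitors need not be comparable to $(T_n)$ on any path, since the hypothesis involves only their expected logarithms along a subsequence. Koolen and Gr\"unwald (2022) and Corenflos (2026) study log-optimal e-processes and the growth that is lost to anytime validity. Wang and Ramdas (2025) compare invariant martingales for the t-test with e-processes in the full filtration. Kiefer (1957) proved a Hunt--Stein theorem for sequential decision procedures, whose conclusion is again minimaxity.

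Several of our tools are classical. Bounding the cost of shifting a smooth prior by a quadratic form is the basis of admissibility proofs such as those of Brown (1971) and Eaton (1992). Contrasting an efficient estimator with an inefficient one is the idea of Hausman (1978). The link between slow growth and the absence of paradoxical sets, used in the last step of our proof, goes back to Rosenblatt (1974). The posterior asymptotics are those of misspecified models (Berk, 1966; Kleijn and van der Vaart, 2012).

\section{Main Results}\label{sec:main}

\subsection{Pathwise optimality}
The idea is easiest to see when $G$ is trivial, so that $T_n$ is the ordinary likelihood ratio. Suppose that $\eta_N\to0$. The ratio $F_N=E_N/T_N$ has $\bQ$-mean at most one, so $\EQ[F_N-1-\ln F_N]\le\eta_N$, and $F_N\to1$ in $\bQ$-probability. Take $A\in\cG_n$, stop at time $n$ if $A$ occurs, and otherwise stop at time $N$. Validity gives
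\[
\EP[E_n\one_A]\le1-\EQ[F_N\one_{A^c}].
\]
Letting $N\to\infty$ yields $\EP[E_n\one_A]\le\bQ(A)$ for all $A\in\cG_n$, that is, $E_n\le T_n$.

For a general group we will obtain the same inequality for each pair $(\bP_g,\bQ_g)$, where $\bP_g$ is the null distribution closest to $\bQ_g$. This does not suffice, because on a large filtration the likelihood ratio of such a pair can exceed $T_n$. The main work is to show that the filtration cannot be large.

We use regularity conditions of the usual Cram\'er--Wald type. Write $\ell^0_g=\ln(p_g/p_1)$ and $\ell^1_g=\ln(q_g/q_1)$. The choice of the null distribution called $\bP_1$ is only a matter of labelling, and we take the one closest to $\bQ_1$.

\begin{assumption}\label{ass:regular}
The following hold for $j=0,1$, with moments taken under $\bQ_1$.
\begin{enumerate}
\item The map $g\mapsto\ell^j_g(x)$ is three times continuously differentiable. On each compact subset of $G$, its derivatives up to order three are bounded by a function of $x$ with all moments finite.
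\item The map $g\mapsto\EQ_1[\ell^j_g(X_1)]$ has a unique maximum, at $g=1$, where its Hessian $-J_j$ is nonsingular.
\item For all $g$, $\sum_{i\le n_0}\ell^j_g(X_i)\le L(X^{n_0})-c|g|$. Here $L\ge0$ has all moments finite, and $c>0$ satisfies $\int e^{-c|g|/2}\dd\rho(g)<\infty$.
\end{enumerate}
\end{assumption}

The first result is an approximate form of \eqref{eq:plhg} that holds for every group.

\begin{proposition}\label{prop:rate}
Under Assumptions~\ref{ass:group} and~\ref{ass:regular}, there is a prior $\Pi$ such that
\[
\kappa_N\le\sup_{E\ \mathrm{e\text{-}stat.}}\ \inf_{g\in G}\EQ_g[\ln E]\le\KL(\Pi\bQ^N,\Pi\bP^N)\le\kappa_N+O(1/N),
\]
where $E$ ranges over the e-statistics based on $X^N$.
\end{proposition}

Hence $T_N$ is always within $O(1/N)$ of the GROW value. An e-process is within $O(1/N)$ of that value along a subsequence exactly when $\liminf_N N\eta_N<\infty$.

Let $\dot\ell^j$ be the gradient of $\ell^j_g$ at $g=1$. Under $\bQ_1$, the maximum likelihood estimator of $g$ in model $j$ has influence function $J_j^{-1}\dot\ell^j$. Consider the difference
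\[
\psi=J_0^{-1}\dot\ell^0-J_1^{-1}\dot\ell^1\in\fg ,
\]
which has mean zero, and let $\Gamma$ be its covariance matrix under $\bQ_1$. The range of $\Gamma$ is the span of the values of $\psi$. We define $G_\psi$ as the smallest closed normal subgroup of $G$ that contains $\exp(v)$ for all $v$ in this range.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:group} and~\ref{ass:regular} hold, and let $(E_n)$ be an e-process. Suppose that one of the following conditions is met.
\begin{enumerate}
\item[(a)] $G/G_\psi$ has polynomial growth, and $\liminf_N N\eta_N<\infty$.
\item[(b)] $G$ has polynomial growth, and $\liminf_N\eta_N\le0$.
\end{enumerate}
Then $E_n\le T_n$ for all $n\ge n_0$, almost surely under every $\bP_g$ and $\bQ_g$.
\end{theorem}

The condition on the group in (a) holds whenever $G_\psi=G$. The Lie algebra of $G_\psi$ is an ideal, so this is the case in each of the following situations:
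\begin{itemize}
\item $G$ is arbitrary and $\Gamma$ is nonsingular;
\item $\fg$ is simple and $\Gamma\neq0$;
\item $G$ is solvable and the values of $\psi$ span $\fg/[\fg,\fg]$.
\end{itemize}
In the last situation, the Lie algebra of $G/G_\psi$ is solvable and equal to its own commutator, and hence trivial.

\begin{corollary}\label{cor:unique}
Let Assumptions~\ref{ass:group} and~\ref{ass:regular} hold, and let $G/G_\psi$ have polynomial growth.
\begin{enumerate}
\item The only e-process with $\eta_n\le0$ for all $n\ge n_0$ is $(T_n)$. In particular, no other e-process has at least the growth of $(T_n)$ at every $g$ and every $n$.
\item If an e-process is GROW at infinitely many sample sizes, then for each $\alpha$ it almost surely reaches $1/\alpha$ no earlier than $(T_n)$ does.
\end{enumerate}
\end{corollary}

Both parts follow at once from $E_n\le T_n$. The main step towards part (a) of the theorem is a statement about filtrations, which holds for all groups.

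\begin{theorem}\label{thm:filtration}
Let Assumptions~\ref{ass:group} and~\ref{ass:regular} hold. If there is an e-process in $\cG$ with $\liminf_N N\eta_N<\infty$, then every event $A\in\cG_n$ satisfies $\one_A(kX^n)=\one_A(X^n)$ almost surely, for every $k\in G_\psi$.
\end{theorem}

PLHG observed that, for the t-test, the invariant martingale is not an e-process in the full filtration. Theorem~\ref{thm:filtration} shows that when $G_\psi=G$, no process can be valid in a filtration with even one genuinely noninvariant event and keep the growth of $(T_n)$.

\begin{example}[t-test]\label{ex:t}
Let $X_i\sim N(\sigma\delta,\sigma^2)$, and test $\delta=\delta_0$ against $\delta=\delta_1$. The group $(\R^+,\cdot)$ has polynomial growth, and Section~\ref{sec:gauss} verifies the assumptions with $n_0=1$. By part (b), an e-process that exceeds the t-test martingale with positive probability at a single time has a deficit that stays bounded away from zero for all large $N$.
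\end{example}

\subsection{The role of the growth condition}
The condition in part (b) cannot be relaxed to a small constant deficit. The e-process $(1-\varepsilon)T_n+\varepsilon$ has deficit at most $-\ln(1-\varepsilon)$, and it exceeds $T_n$ whenever $T_n<1$. Nor do finitely many sample sizes suffice, as the stopped process $T_{\min(n,N_0)}$ shows.

One might hope to obtain Corollary~\ref{cor:unique} for amenable groups from uniqueness at each fixed sample size, which Appendix~B of PLHG takes to hold. The next example shows that it does not hold. It is a version of Stein's effect; for tests, see Portnoy and Stein (1971).

\begin{example}\label{ex:fixed}
Let $G=\R^3$, and let $\xi$ and $M$ be independent standard normal vectors. One observation is $(H,M)$, with $H=g+\xi$ under the null and $H=g+\xi+M$ under the alternative. Our assumptions hold with $n_0=1$, as do those of PLHG, and $T_1=1$. The function $u(h)=(1+\|h\|^2)^{-1/2}$ is strictly superharmonic. Let $u_1$ and $u_2$ be its convolutions with $N(0,I)$ and $N(0,2I)$, so that $u_2<u$. Then $E=u(H-M)/u_1(H)$ has mean one under every null distribution. Jensen's inequality in $M$ gives
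\[
\EQ_g[\ln E]\ge\mathbf E\big[\ln u(g+\xi)-\ln u_2(g+\xi)\big]>0\qquad\text{for every } g .
\]
So $E$ is GROW too, and it grows faster than $T_1$ at every $g$. By Theorem~\ref{thm:main}(b), any e-process that starts with $E$ has $\liminf_N\eta_N>0$.
\end{example}

\section{Testing normal distributions under group invariance}\label{sec:gauss}

We treat three models, each time testing $\delta=\delta_0$ against $\delta=\delta_1$. The first two are those of Section~4 of PLHG. Their groups are amenable, but have exponential growth unless they reduce to rescalings.

\begin{enumerate}
\item[(R)] \emph{Linear regression.} Let $Y=\sigma\delta x+\beta'Z+\sigma\varepsilon$, with $\varepsilon$ standard normal and independent of $(x,Z)$, and $\delta_0\ne\delta_1$. The group consists of the maps $Y\mapsto\sigma Y+\beta'Z$. The covariates $(x,Z)$ have the same law under both hypotheses, all moments, and a nonsingular second-moment matrix. For some $k$, the logarithm of the smallest eigenvalue of $\sum_{i\le k}Z_iZ_i'$ has all moments. This covers the two-sample t-test with random group labels, where $Z=1$.
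\item[(L)] \emph{The lower triangular group.} Let $X=g(\delta+\varepsilon)$, with $\varepsilon\sim N(0,I_d)$ and $g$ in the group $\LT^+(d)$ of lower triangular matrices with positive diagonal. The vectors $\delta_0$ and $\delta_1$ differ in every coordinate. For $d=1$ this is the t-test.
\item[(G)] \emph{The general linear group.} Let $X=g(\delta I+\varepsilon)$, where $\varepsilon$ is a $d\times d$ matrix of independent standard normals, $d\ge2$, and $\det g>0$. The numbers $\delta_0\neq\delta_1$ are positive. The columns of $X$ have a common covariance $\Sigma$, and the matrix $\mu$ of their means satisfies $\mu\mu'=\delta^2\Sigma$. The group $\GL^+(d)$ is not amenable.
\end{enumerate}

\begin{proposition}\label{prop:gauss}
In each of these models, Assumptions~\ref{ass:group} and~\ref{ass:regular} hold for a suitable $n_0$, and $G/G_\psi$ is abelian. Hence Theorem~\ref{thm:main}(a) and Corollary~\ref{cor:unique} apply.
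\end{proposition}

\begin{proof}
In each model $G$ is a matrix group. With $W=g^{-1}$, the log-likelihood of one observation is
\[
r\ln\det W-\tfrac12\|WV-a\|^2
\]
plus terms free of $g$. Here $V$ is a matrix with $r$ columns, namely $(Z',Y)'$ in (R) and $X$ otherwise, and $a$ has all moments. Part 1 of Assumption~\ref{ass:regular} is clear. The action is free and proper on the samples for which $\sum_iV_iV_i'$ is nonsingular, and Assumption~\ref{ass:group} follows.

\emph{The envelope.} Let $s_i$ be the singular values of $W$. In all three groups,
\[
|g|\le C\Big(1+\sum_i|\ln s_i|\Big).
\]
For (G) this follows from the polar decomposition. For (L) it follows by identifying the group with the space of positive definite matrices. For (R), one reaches $(\beta,\sigma)$ by a dilation by $1+\|\beta\|$, a translation of length at most one, and a second dilation.

Let $\lambda$ be the smallest eigenvalue of $\sum_{i\le k}V_iV_i'$. For $k$ large enough, $\ln\lambda$ has all moments. Indeed, the determinant of this matrix is a product of conditionally noncentral chi-squared variables, times $\det\sum_iZ_iZ_i'$ in (R), and its largest eigenvalue has all moments. Now use $\|WV-a\|^2\ge\frac12\|WV\|^2-\|a\|^2$ and
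\[
kr\ln s-\lambda s^2/4\le-kr|\ln s|+C_k(1+|\ln\lambda|).
\]
This gives part 3 with $n_0=k$ and $c$ proportional to $k$, so we take $k$ large. For the t-test any $c>0$ will do, and we may take $k=1$. Relabelling the null changes $|g|$ by a bounded amount and does not affect this bound.

\emph{Models (R) and (L).} The expected log-likelihood is strictly concave in the free entries of $W$, with nonsingular Hessian, and it tends to $-\infty$ at the boundary. This gives part 2.

In (R), let $\tilde x$ and $\tilde Y=\delta_1\tilde x+\varepsilon$ be the population residuals of $x$ and $Y$ after regression on $Z$, under $\bQ_1$. Let $w$ be the value of $1/\sigma$ at the closest null distribution. After profiling out $\beta$, the influence functions of the two estimators of $\ln\sigma$ are nonzero multiples of
\[
1-w^2\tilde Y^2+w\delta_0\tilde x\tilde Y\qquad\text{and}\qquad1-\tilde Y^2+\delta_1\tilde x\tilde Y .
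\]
Suppose that the difference of the influence functions did not depend on $\varepsilon$. Comparing the coefficients of $\varepsilon^2$ and $\varepsilon\tilde x$ would give $\delta_0=w\delta_1$. The first expression, which must have mean zero, would then have mean $1-w^2$. So $w=1$ and $\delta_0=\delta_1$, a contradiction. Thus $\psi$ has a nonzero scale component. This component spans $\fg/[\fg,\fg]$, and $G_\psi=G$.

In (L), the likelihood separates over the rows of $W$. Row $i$ is a regression of coordinate $i$ on the earlier coordinates, with $x=1$. By the computation just made, the $i$th diagonal entry of $\psi$ is a function of $\varepsilon_1,\dots,\varepsilon_i$ that depends on $\varepsilon_i$. The diagonal entries are therefore linearly independent, and again $G_\psi=G$.

\emph{Model (G).} Under $\bQ_1$, the expected null log-likelihood is
\[
d\ln\det W-\tfrac12(\delta_1^2+d)\|W\|^2+\delta_0\delta_1\operatorname{tr}W
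\]
up to a constant. We have $\operatorname{tr}W\le\sum_is_i$, with equality only for symmetric positive definite $W$. So the unique maximizer is $wI$, where $w>0$ solves
\begin{equation}\label{eq:w}
d-(\delta_1^2+d)w^2+\delta_0\delta_1w=0 .
\end{equation}
In the coordinates $W=w(I+B)$, the score is $dI-w^2XX'+w\delta_0X'$. Minus the expected Hessian is multiplication by $(\delta_1^2+d)w^2+d$ on symmetric $B$, and by $w\delta_0\delta_1>0$ on antisymmetric $B$. The same formulas hold for the alternative, with $\delta_0$ replaced by $\delta_1$ and $w=1$. This proves part 2.

The off-diagonal entries of the symmetric parts of the two scores are proportional only if $\delta_0=w\delta_1$. By \eqref{eq:w}, this forces $w=1$ and $\delta_0=\delta_1$. So $\psi$ takes values that are not multiples of $I$. Since $\mathfrak{sl}(d)$ is simple, $G_\psi$ contains $\mathrm{SL}(d)$, and the quotient is abelian.
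\end{proof}

\section{Discussion and Future Work}\label{sec:disc}

\subsection{Identifiability cannot be dropped}
In a classical example of Stein, one observes pairs with laws $N(0,\Sigma)$ and $N(0,c\Sigma)$, and tests one value of $c$ against another under the general linear group (Eaton, 1989, Example 6.5). The triangular subgroup is transitive on both hypotheses. Its invariant likelihood ratio is therefore an e-process, and it has $\eta_n\le0$ by the information processing inequality. It differs from $T_n$ and has the same null mean, so it sometimes exceeds $T_n$. Part 2 of Assumption~\ref{ass:regular} fails here, because rotations fix both $\bP_1$ and $\bQ_1$. Hotelling's problem also has a null distribution fixed by rotations, and is outside our scope.

\subsection{What is not proved}
The cleanest statement would be Theorem~\ref{thm:main}(a) without any condition on $G/G_\psi$. We have neither proved nor disproved it. The missing cases are those in which the two estimators agree to first order on a quotient of exponential growth. An example is $\mathcal X=G$ with $p_1$ proportional to a power of $q_1$, for which $\psi=0$. We also do not know whether a deficit of $o(1)$ is enough for groups of exponential growth.

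Our smoothness assumptions are stronger than the assumptions of PLHG, so Theorem~\ref{thm:main} strengthens their conclusion on regular models rather than containing their theorem. For nonamenable groups we do not claim that $T_N$ is exactly GROW at a fixed $N$. The claim is that the possible gain is $O(1/N)$ and that, under the condition on $G/G_\psi$, an e-process that ever exceeds $T_n$ has $N\eta_N\to\infty$.

\section{Proofs}\label{sec:proofs}

We begin with two constructions on an auxiliary probability space, whose expectation is $\EE$. On this space, $X=(X_1,X_2,\dots)$ is i.i.d.\ from $\bQ_1$.

\begin{remark}[Posterior draws]\label{rem:post}
Given $X$, let $\Theta^0_N$ and $\Theta^1_N$ be independent draws from the two right Haar posteriors, whose $\rho$-densities are proportional to $\exp\{\sum_{i\le N}\ell^j_g(X_i)\}$. We abbreviate $\Theta_N=\Theta_N^0$.

Write $X^N=(H,M)$. The null posterior density is proportional to the density of $p_M$ with respect to left Haar measure, evaluated at $g^{-1}H$. Inversion carries $\rho$ to a left Haar measure, and right translation multiplies the latter by a constant. Hence, given $X^N$,
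\begin{equation}\label{eq:recenter}
H^0:=(\Theta^0_N)^{-1}H\sim p_M,\qquad\text{and likewise}\qquad H^1:=(\Theta^1_N)^{-1}H\sim q_M .
\end{equation}
Since $M$ has its alternative distribution, the sample $g\Theta_N^{-1}X^N=(gH^0,M)$ has density $T_N$ with respect to the law of $X^N$ under $\bP_g$.
\end{remark}

The following lemma is proved in the appendix.

\begin{lemma}\label{lem:laplace}
Let $j\in\{0,1\}$. For every $N\ge n_0$, the posterior is almost surely proper, and all its moments of $|g|$ are finite. As $N\to\infty$, we have $\EE|\Theta^j_N|^2=O(1/N)$ and
\[
B^j_N:=\EE\big[\sqrt N\log\Theta^j_N\bigm|X^N\big]=\frac1{\sqrt N}\sum_{i\le N}J_j^{-1}\dot\ell^j(X_i)+o_P(1).
\]
\end{lemma}

\begin{remark}[Smooth priors]\label{rem:prior}
For $g_0\in G$ and $a$ large, let $\Pi$ be the prior with $\rho$-density $\pi(g)\propto e^{-a|g_0^{-1}g|}$. Draw $\gamma\sim\Pi$ independently of everything else, and put
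\[
Y=\gamma X,\qquad\Lambda_N=\pi(\gamma\Theta_N)/\pi(\gamma).
\]
By Remark~\ref{rem:post} and the right invariance of $\rho$, every measurable $f\ge0$ satisfies
\begin{equation}\label{eq:change}
\int\EP_g[T_Nf(g,X^N)]\dd\Pi(g)=\EE\big[f(\gamma,\gamma\Theta_N^{-1}X^N)\big]=\EE\big[\Lambda_Nf(\gamma\Theta_N,Y^N)\big].
\end{equation}
Moreover, $\EE[\Lambda_N\mid\Theta_N]=1$ and $|\ln\Lambda_N|\le a|\Theta_N|$. For $z>0$ we have
\[
z-1-\ln z\le(z-1)\ln z\le(1+z)(\ln z)^2 .
\]
Together with Lemma~\ref{lem:laplace}, these facts give
\begin{equation}\label{eq:eps}
\epsilon_N:=-\EE[\ln\Lambda_N]\le2a^2\,\EE|\Theta_N|^2=O(1/N).
\end{equation}
\end{remark}

\subsection{Proof of Proposition~\ref{prop:rate}}
The first inequality holds because $T_N$ is an e-statistic. The second is Gibbs' inequality, since every e-statistic has mean at most one under $\Pi\bP^N$. For the third, let $F=T_N^{-1}\,\mathrm d\Pi\bQ^N/\mathrm d\Pi\bP^N$. By \eqref{eq:change}, $\EE[\Lambda_NF(Y^N)]=1$. Jensen's inequality gives
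\[
\KL(\Pi\bQ^N,\Pi\bP^N)-\kappa_N=\EE[\ln F(Y^N)]\le\epsilon_N ,
\]
and \eqref{eq:eps} completes the proof.\qed

\subsection{A consequence of optional stopping}
Let $(E_n)$ be an e-process in $\cG$, and put $F_N=E_N/T_N$ and $\xi_N=\Lambda_NF_N(Y^N)$. By \eqref{eq:change}, $\EE[\xi_N]\le1$. In particular, $\ln^+F_N(Y^N)\le\xi_N+|\ln\Lambda_N|$ is integrable. Averaging the inequality $\EQ_g[\ln F_N]\ge-\eta_N$ over $\Pi$, we obtain
\begin{equation}\label{eq:logxi}
\EE[\ln\xi_N]\ge-\eta_N-\epsilon_N .
\end{equation}

\begin{lemma}\label{lem:stop}
If $\liminf_N\eta_N\le0$, then $\EP_g[E_n\one_A]\le\bQ_g(A)$ for all $n\ge n_0$, $A\in\cG_n$ and $g\in G$.
\end{lemma}

\begin{proof}
By \eqref{eq:logxi}, $\EE[\xi_N-1-\ln\xi_N]\le\eta_N+\epsilon_N$. So $\xi_N\to1$ in probability along a subsequence. For $N>n$, the time that equals $n$ on $A$ and $N$ on $A^c$ is a $\cG$-stopping time. Integrating the e-process inequality for this time over $\Pi$, and using \eqref{eq:change}, gives
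\[
\int\EP_g[E_n\one_A]\dd\Pi(g)+\EE[\xi_N\one_{A^c}(Y^n)]\le1 .
\]
Fatou's lemma along the subsequence yields
\[
\int\EP_g[E_n\one_A]\dd\Pi(g)\le\int\bQ_g(A)\dd\Pi(g).
\]
Now let $a\to\infty$, so that $\Pi$ converges weakly to the point mass at $g_0$. The integrand on the left is nonnegative and lower semicontinuous, and the one on the right is bounded and continuous. This proves the claim at $g_0$, which was arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:filtration}}
Fix one prior $\Pi$ as in Remark~\ref{rem:prior}. By \eqref{eq:eps} and the hypothesis, there is a $K<\infty$ such that $N(\eta_N+\epsilon_N)\le K$ along a subsequence. All limits below are taken along it. Fix $n$ and $A\in\cG_n$. We show that $\one_A$ has a square-integrable derivative in each direction in the range of $\Gamma$. For an indicator, this is possible only if the derivative is zero.

\medskip\noindent\textbf{Step 1: a variational inequality.}
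Let $U(g,x^N)$ be measurable, with $|U|\le1$, and $\cG_N$-measurable for each $g$. Lemma~\ref{lem:stop}, applied at time $N$, gives
\[
\EP_g\big[E_Ne^{U(g,X^N)}\big]\le\EQ_g\big[e^{U(g,X^N)}\big]\qquad\text{for all }g.
\]
Integrating over $\Pi$ and using \eqref{eq:change}, we get
\[
\EE\big[\xi_Ne^{U(\gamma\Theta_N,Y^N)}\big]\le\EE\big[e^{U(\gamma,Y^N)}\big].
\]
Take logarithms. On the left use Jensen's inequality and \eqref{eq:logxi}. On the right use $\ln z\le z-1$ and $e^u\le1+u+u^2$ for $|u|\le1$. The result is
\begin{equation}\label{eq:var}
\EE\big[U(\gamma\Theta_N,Y^N)-U(\gamma,Y^N)\big]\le\frac KN+\EE\big[U(\gamma,Y^N)^2\big].
\end{equation}

\noindent\textbf{Step 2: two things that the invariants reveal.}
First, they reveal $X^n$ in the limit. For a bounded continuous function $h$ on $\mathcal X^n$, put $h_N=\EE[h(X^n)\mid M_N]$. By \eqref{eq:recenter}, $X^N$ and $(\Theta^1_N)^{-1}X^N$ are conditionally i.i.d.\ given $M_N$. Since $\Theta_N^1\to1$ in probability,
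\begin{equation}\label{eq:h}
\EE\big(h_N-h(X^n)\big)^2=\tfrac12\,\EE\big(h((\Theta^1_N)^{-1}X^n)-h(X^n)\big)^2\to0 .
\end{equation}

Second, they reveal part of the displacement $\Theta_N$. Put $b_N=\EE[\sqrt N\log\Theta_N\mid M_N]$. By \eqref{eq:recenter}, the law of $\Theta_N=H(H^0)^{-1}$ given $M_N$ equals the law of $(\Theta^1_N)^{-1}\Theta^0_N=H^1(H^0)^{-1}$ given $X^N$. Also,
\[
\log(\theta_1^{-1}\theta_0)=\log\theta_0-\log\theta_1+O(|\theta_0|^2+|\theta_1|^2)
\]
uniformly on $G\times G$. Lemma~\ref{lem:laplace} therefore gives
\[
b_N=B^0_N-B^1_N+o_P(1)=\frac1{\sqrt N}\sum_{i\le N}\psi(X_i)+o_P(1).
\]
Both $b_N$ and $B^0_N$ are bounded in $L^2$. Fix $z\in\fg$ and put $\zeta_N=\sin(z'b_N)$, a function of $M_N$. By the central limit theorem,
\[
\EE[\zeta_NB^0_N]=\EE[\zeta_Nb_N]\to v:=e^{-z'\Gamma z/2}\,\Gamma z .
\]
Replace $b_N$ and $B_N^0$ by their approximating sums with the first $n$ terms deleted. This changes $\zeta_NB^0_N$ by a quantity that tends to zero in probability and is bounded in $L^2$, and it makes the product independent of $X^n$. Hence, for every bounded measurable $\Psi:\mathcal X^n\to\fg$,
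\begin{equation}\label{eq:mix}
\EE\big[\zeta_N\,\Psi(X^n)'\sqrt N\log\Theta_N\big]\to\EE[\Psi(X^n)]'v .
\end{equation}

\noindent\textbf{Step 3: the derivative of the indicator.}
Let $\mathcal D$ be the space of finite sums $\phi(g,x)=\sum_j\phi_j(g)h^j(x)$, where the $\phi_j$ are smooth with compact support and the $h^j$ are bounded and continuous on $\mathcal X^n$. It is dense in $L^2(\rho\otimes\bQ_1^n)$, whose inner product and norm we write as $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$. Put $R_t\phi(g,x)=\phi(g\exp(tv),x)$, and let $\partial_v\phi$ be the derivative at $t=0$. Each $R_t$ is unitary and preserves $\mathcal D$.

For $\phi\in\mathcal D$ and large $N$, apply \eqref{eq:var} to
\[
U(g,\cdot)=N^{-1/2}\,\zeta_N\one_A\sum_j\phi_j(g)\,h^j_N .
\]
This function is $\cG_N$-measurable, because $\cG_N$ contains both $A$ and $\sigma(M_N)$. The factors $\zeta_N$ and $h^j_N$ are invariant, so they take the same values at $Y^N$ as at $X^N$. The conditional Jensen inequality gives
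\[
N\,\EE[U(\gamma,Y^N)^2]\le\EE[\phi(\gamma,X^n)^2]\le(\sup\pi)\|\phi\|_2^2 .
\]
On the left of \eqref{eq:var}, use the uniform expansion
\[
\phi_j(g\theta)-\phi_j(g)=\nabla\phi_j(g)'\log\theta+O(|\theta|^2),
\]
where $\nabla\phi_j(g)$ is the gradient of $y\mapsto\phi_j(g\exp y)$ at $y=0$. After multiplication by $N$, the remainder contributes $O(\sqrt N\,\EE|\Theta_N|^2)=o(1)$. By \eqref{eq:h} and the Cauchy--Schwarz inequality, replacing $h^j_N$ by $h^j(X^n)$ also costs $o(1)$. What is left has the form \eqref{eq:mix}, with
\[
\Psi(x)=\sum_jh^j(x)\int\one_A(gx)\nabla\phi_j(g)\dd\Pi(g).
\]
Write $f(g,x)=\one_A(gx)$ and $u(g,x)=\pi(g)f(g,x)$. In the limit, $N$ times \eqref{eq:var} becomes
\[
\langle u,\partial_v\phi\rangle\le K+(\sup\pi)\|\phi\|_2^2 .
\]
Applying this to all real multiples of $\phi$ shows that $|\langle u,\partial_v\phi\rangle|\le K'\|\phi\|_2$ on $\mathcal D$, for a constant $K'$. It follows that
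\[
|\langle R_tu-u,\phi\rangle|=\Big|\int_0^t\langle u,\partial_vR_{-s}\phi\rangle\dd s\Big|\le K'|t|\,\|\phi\|_2 .
\]
Since $\mathcal D$ is dense,
\begin{equation}\label{eq:lip}
\|R_tu-u\|_2\le K'|t|\qquad\text{for all }t\in\R .
\end{equation}

\noindent\textbf{Step 4: invariance.}
Let $\omega(t)$ be the integral of $\pi^2$ over $\{R_tf\ne f\}$ with respect to $\rho\otimes\bQ_1^n$. On that set, $|R_tu-u|\ge e^{-a|t|\|v\|}\pi$. So \eqref{eq:lip} gives $\omega(t)=O(t^2)$ as $t\to0$. For fixed $t$, split the shift into $j$ equal steps. Right invariance of $\rho$ gives
\[
\omega(t)\le j\,e^{2a|t|\|v\|}\,\omega(t/j)=O(1/j).
\]
Thus $\omega(t)=0$. That is, $\one_A(g\exp(tv)x)=\one_A(gx)$ for almost all $(g,x)$.

Let $G_A$ be the set of $k\in G$ such that $\one_A(k\,\cdot)=\one_A$ almost everywhere. It is a subgroup because all $\bQ_g$ have the same null sets, and it is closed because translation is continuous in measure. Substituting $y=gx$ shows that $g\exp(tv)g^{-1}\in G_A$ for almost all $g$, and hence for all $g$. As $t$ and $z$ vary, $tv$ runs through the range of $\Gamma$. Therefore $G_A\supseteq G_\psi$.\qed

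\subsection{Proof of the main theorem}
Let $G'=G_\psi$ in case (a), and $G'=\{1\}$ in case (b). In both cases, $\bar G=G/G'$ has polynomial growth and Lemma~\ref{lem:stop} applies. Fix $n\ge n_0$ and $\varepsilon>0$, and let
\[
A=\{E_n>(1+\varepsilon)T_n\}\in\cG_n .
\]
We must show that $A$ is null.

The event $A$ is almost invariant under $G'$. This is Theorem~\ref{thm:filtration} in case (a), and is trivial in case (b). An almost invariant function agrees almost everywhere with an invariant one (Lehmann and Romano, 2005, Theorem 6.5.1). So $\one_A(h,m)=f_m(\bar h)$ almost everywhere, where $\bar h$ is the image of $h$ in $\bar G$ and $0\le f_m\le1$.

Apply Lemma~\ref{lem:stop} to the intersections of $A$ with events in $\sigma(M_n)$. Since $T_n$ is the likelihood ratio of $M_n$, this shows that for each $g$ and almost all $m$,
\begin{equation}\label{eq:paradox}
(1+\varepsilon)\int f_m(\bar g\bar h)\dd p_m(h)\le\int f_m(\bar g\bar h)\dd q_m(h).
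\end{equation}
Both sides are continuous in $g$. So for almost all $m$, inequality \eqref{eq:paradox} holds for every $g$. By \eqref{eq:recenter} and Lemma~\ref{lem:laplace}, all moments of $|h|$ under $q_m$ are finite for almost all $m$. Fix an $m$ with both properties.

Give $\bar G$ the quotient distance, so that $|\bar h|\le|h|$, and a right Haar measure $\bar\rho$. By polynomial growth, there is an $s>0$ such that $w_R(\bar g)=(1+|\bar g|/R)^{-s}$ is integrable for every $R>0$. Put
\[
I_R(h)=\int w_R(\bar g)f_m(\bar g\bar h)\dd\bar\rho(\bar g)=\int w_R(\bar g\bar h^{-1})f_m(\bar g)\dd\bar\rho(\bar g).
\]
The triangle inequality gives
\[
(1+|h|/R)^{-s}I_R(1)\le I_R(h)\le(1+|h|/R)^sI_R(1).
\]
Suppose that $f_m$ is not zero almost everywhere. Then $0<I_R(1)<\infty$. Integrating \eqref{eq:paradox} against $w_R\dd\bar\rho$ and dividing by $I_R(1)$, we find that
\[
(1+\varepsilon)\int(1+|h|/R)^{-s}\dd p_m(h)\le\int(1+|h|/R)^s\dd q_m(h).
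\]
As $R\to\infty$, both integrals tend to one by dominated convergence, which is a contradiction. So $f_m=0$ almost everywhere for almost all $m$, and $A$ is null. Letting $\varepsilon\downarrow0$ proves Theorem~\ref{thm:main}.\qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
\item Berk, R. H. (1966). Limiting behavior of posterior distributions when the model is incorrect. \emph{Ann. Math. Statist.} 37, 51--58.
\item Bondar, J. V. (1976). Borel cross-sections and maximal invariants. \emph{Ann. Statist.} 4, 866--877.
\item Brown, L. D. (1971). Admissible estimators, recurrent diffusions, and insoluble boundary value problems. \emph{Ann. Math. Statist.} 42, 855--903.
\item Corenflos, A. (2026). An iterated-logarithm price of anytime validity for log-optimal e-processes. arXiv:2611.11874.
\item Eaton, M. L. (1989). \emph{Group Invariance Applications in Statistics.} Institute of Mathematical Statistics.
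\item Eaton, M. L. (1992). A statistical diptych: admissible inferences---recurrence of symmetric Markov chains. \emph{Ann. Statist.} 20, 1147--1179.
\item Gr\"unwald, P., de Heide, R. and Koolen, W. (2024). Safe testing. \emph{J. R. Stat. Soc. Ser. B} 86, 1091--1128.
\item Hausman, J. A. (1978). Specification tests in econometrics. \emph{Econometrica} 46, 1251--1271.
\item Kiefer, J. (1957). Invariance, minimax sequential estimation, and continuous time processes. \emph{Ann. Math. Statist.} 28, 573--601.
\item Kleijn, B. J. K. and van der Vaart, A. W. (2012). The Bernstein--von Mises theorem under misspecification. \emph{Electron. J. Stat.} 6, 354--381.
\item Koolen, W. M. and Gr\"unwald, P. (2022). Log-optimal anytime-valid e-values. \emph{Internat. J. Approx. Reason.} 141, 69--82.
\item Larsson, M., Ramdas, A. and Ruf, J. (2025). The numeraire e-variable and reverse information projection. \emph{Ann. Statist.} 53. arXiv:2402.18810.
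\item Lehmann, E. L. and Romano, J. P. (2005). \emph{Testing Statistical Hypotheses}, 3rd ed. Springer.
\item Lindon, M. (2026). Anytime-valid inference in linear models with clustered outcomes: exact multivariate tests and cluster-robust confidence sequences. arXiv:2610.25613.
\item P\'erez-Ortiz, M. F., Lardy, T., de Heide, R. and Gr\"unwald, P. D. (2024). E-statistics, group invariance and anytime-valid testing. \emph{Ann. Statist.} 52. arXiv:2208.07610.
\item Portnoy, S. and Stein, C. (1971). Inadmissibility of the best invariant test in three or more dimensions. \emph{Ann. Math. Statist.} 42, 799--801.
\item Ram, A., Larsson, M., Ruf, J. and Ramdas, A. (2026). Strong duality for the GROW criterion. arXiv:2606.24768.
\item Ramdas, A., Ruf, J., Larsson, M. and Koolen, W. (2020). Admissible anytime-valid sequential inference must rely on nonnegative martingales. arXiv:2009.03167.
\item Rosenblatt, J. M. (1974). Invariant measures and growth conditions. \emph{Trans. Amer. Math. Soc.} 193, 33--53.
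\item Wang, H. and Ramdas, A. (2025). Anytime-valid t-tests and confidence sequences for Gaussian means with unknown variance. \emph{Sequential Anal.} 44. arXiv:2310.03722.
\end{list}

\appendix
\section{Proof of Lemma~\ref{lem:laplace}}
The argument is a standard Laplace approximation. We include it because we need the rate in mean square. Drop the index $j$, let $D=\dim G$, and put $\bar\ell_N(g)=N^{-1}\sum_{i\le N}\ell_g(X_i)$.

\medskip\noindent\textbf{A crude bound.}
Sum part 3 of Assumption~\ref{ass:regular} over the $N$ cyclically consecutive blocks of $n_0$ observations. With $c'=c/n_0$, this gives
\begin{equation}\label{eq:env}
\bar\ell_N(g)\le\bar L_N-c'|g|,
\end{equation}
where $n_0\bar L_N$ is the average of $L$ over the blocks. Since $Nc'\ge c$, the posterior is proper and has all moments.

Let $\bar L'_N$ be the sample mean of the bound on the gradient of $\ell_g$ over $\{|g|\le1\}$. Integrating over $\{|g|\le1/N\}$ shows that the normalizing constant $\int e^{N\bar\ell_N}\dd\rho$ is at least $C^{-1}N^{-D}e^{-\bar L'_N}$. Put $t_N=2(\bar L_N+\bar L'_N+1)/c'$. For $|g|>t_N$, inequality \eqref{eq:env} gives $\bar\ell_N(g)\le-\bar L'_N-1-c'|g|/2$. Consequently, for $N\ge2n_0$,
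\begin{equation}\label{eq:crude}
\EE\big[|\Theta_N|^2\bigm|X^N\big]\le t_N^2+C,
\end{equation}
and the right side is bounded in $L^2$.

\medskip\noindent\textbf{A good event.}
For small enough $r>0$ and $c''>0$, the following two statements hold on an event $\Omega_N$ of probability $1-O(N^{-2})$:
\begin{enumerate}
\item[(i)] the Hessian of $y\mapsto\bar\ell_N(\exp y)$ lies between $-2J$ and $-J/2$ on $\{\|y\|\le r\}$;
\item[(ii)] $\bar\ell_N(g)\le-c''(1+|g|)$ for all $g$ outside $\exp\{\|y\|\le r\}$.
\end{enumerate}
To see this, recall that a sample mean with four moments deviates from its expectation by a fixed amount with probability $O(N^{-2})$. The same holds for $\bar L_N$, which splits into a bounded number of sums of independent terms. By part 1 of Assumption~\ref{ass:regular} and a finite net, it holds uniformly on compact sets for $\bar\ell_N$ and its Hessian. Part 2 then gives (i), and gives (ii) on any fixed ball. Outside a large enough ball, (ii) follows from \eqref{eq:env}.

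\medskip\noindent\textbf{The second moment.}
Put $S_N=N^{-1/2}\sum_{i\le N}\dot\ell(X_i)$. The score has mean zero by part 2, so $S_N$ is bounded in $L^2$. On $\Omega_N$, for $g=\exp(z/\sqrt N)$ with $\|z\|\le r\sqrt N$, statement (i) gives
\begin{equation}\label{eq:quad}
S_N'z-z'Jz\le N\bar\ell_N(g)\le S_N'z-z'Jz/4 .
\end{equation}
Haar measure has a continuous positive density in exponential coordinates. Integrating the lower bound over the symmetric set $\{\|z\|\le1\}$ therefore shows that the normalizing constant is at least $C^{-1}N^{-D/2}$. By (ii), the complement of $\exp\{\|y\|\le r\}$ makes an exponentially small contribution to the posterior second moment. For $\|z\|>C\|S_N\|$, the upper bound in \eqref{eq:quad} is at most $-z'Jz/8$. It follows that, on $\Omega_N$ and for large $N$,
\[
N\,\EE\big[|\Theta_N|^2\bigm|X^N\big]\le C(1+\|S_N\|^2).
\]
By \eqref{eq:crude} and the Cauchy--Schwarz inequality, the complement of $\Omega_N$ contributes $O(1/N)$ to $\EE|\Theta_N|^2$. Hence $\EE|\Theta_N|^2=O(1/N)$.

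\medskip\noindent\textbf{The posterior mean.}
Taylor's theorem gives $N\bar\ell_N(\exp(z/\sqrt N))=S_N'z-z'Jz/2+o_P(1)$, uniformly for $z$ in compact sets. The sequence $S_N$ is tight, and (ii) and the upper bound in \eqref{eq:quad} control the tails of the posterior. So the posterior mean of $\sqrt N\log g$ differs by $o_P(1)$ from the mean $J^{-1}S_N$ of the Gaussian approximation.\qed

\end{document}
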